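# Well-posedness of the two-dimensional Stokes contact line problem for arbitrary initial surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study capillary Stokes flow in an open vessel, with Navier slip, moving contact points and dynamic contact angles. Zheng and Tice constructed local solutions for small, compatible perturbations of equilibrium. We prove local well-posedness for every initial surface in $H^s$, $s>3/2$, with no smallness assumption, no compatibility condition, and arbitrary contact angles in $(0,\pi)$. The solutions are classical for positive times. We also prove a continuation criterion and exponential stability at this regularity, and we extend the local theory to overhanging surfaces, curved walls and drops.

## 1. Introduction

### 1.1. The problem

After rescaling, let $I=(-1,1)$. The vessel is a bounded Lipschitz domain $\mathcal C\subset\mathbb R^2$ with $\mathcal C\cap\{x_2\ge0\}=I\times[0,L)$. Call $\zeta\in C^1(\bar I)$ *admissible* if $\zeta>0$ and $\zeta(\pm1)<L$. The fluid occupies
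$$\Omega_\zeta=(\mathcal C\cap\{x_2\le0\})\cup\{x_1\in I,\ 0<x_2<\zeta(x_1)\},$$
with free surface $\Sigma$, wetted wall $\Sigma_s$ and outer unit normal $\nu$.

Fix $\mu,\sigma,\beta>0$, $g\ge0$, $\gamma\in\mathbb R$ and $V\in C^2(\mathbb R)$. Put
$$\mathbb Du=\nabla u+\nabla u^T,\quad S=P\,\mathrm{Id}-\mu\mathbb Du,\quad N=(-\zeta',1),\quad \phi(p)=\frac{\sigma p}{\sqrt{1+p^2}}.$$
The equations are
$$\begin{cases}\operatorname{div}S=0,\quad \operatorname{div}u=0&\text{in }\Omega_\zeta,\\ S\nu=\big(g\zeta-\partial_x\phi(\zeta')\big)\nu&\text{on }\Sigma,\\ u\cdot\nu=0,\quad (S\nu-\beta u)_{\tan}=0&\text{on }\Sigma_s,\end{cases}\tag{1.1}$$
$$\partial_t\zeta=u\cdot N\ \text{ in }I,\qquad \frac{d}{dt}\zeta(\pm1,t)=V(z_\pm),\quad z_\pm=\gamma\mp\phi(\zeta'(\pm1,t)).\tag{1.2}$$
An *equilibrium* is an admissible $\zeta_e$ for which $g\zeta_e-\partial_x\phi(\zeta_e')$ is constant and $z_\pm=0$.

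### 1.2. Known results

Zheng and Tice [ZT] assume that $|\gamma|<\sigma$ and that $V$ is an increasing diffeomorphism with $V(0)=0$. They prove local well-posedness when $\eta=\zeta-\zeta_e$ satisfies
$$\|\eta(0)\|_{W^{5/2}_\delta}+\|\partial_t\eta(0)\|_{H^{3/2}}+\|\partial_t^2\eta(0)\|_{H^1}\ll1$$
and two compatibility conditions at each contact point. Here $W^k_\delta$ is the Sobolev space weighted by the power $\delta<1$ of the distance to the contact points. Guo and Tice [GT1] proved global existence and decay in this class.

That theory has since been extended to drops [TW, Y] and to Navier–Stokes flow [GT2, GTWYZ]. A priori estimates in three dimensions are in [GTY]. All these results concern small perturbations of equilibrium. For the related model with a fixed angle, Gnann, Knüpfer, Lam, Masmoudi and Sauer [GKLMS] treat small angles and small compatible data.

Without contact points, Matioc and Prokert [MP] proved well-posedness for large data in $H^s$, $s>3/2$. To my knowledge, no existence theorem for (1.1)–(1.2) was known away from equilibrium, or for incompatible data of any size.

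### 1.3. New results

For $0\le m<1/2$ define the Hilbert spaces
$$\mathring Z^m=\{f:\ f\circ\tanh\in H^{1/2+m}(\mathbb R)\},\qquad Z^m=\mathring Z^m\oplus\operatorname{span}\{1,x\},$$
$$X^m=\{\zeta\in H^1(I):\ \zeta'\in Z^m\}.$$
For $m>0$, Lemma 2.1 gives
$$H^{3/2+m}(I)\subset X^m\subset C^1(\bar I)\cap H^{3/2}(I).$$

From now on $0<m<1/2$. A *solution* is an admissible curve $\zeta\in C([0,T);X^m)$ satisfying (1.2) in distributions, where $(u,P)(t)\in H^1\times L^2$ is the unique weak solution of (1.1), defined in Section 3.

**Theorem 1.** Let $\zeta_0\in X^m$ be admissible. In particular, $\zeta_0$ may be any admissible function in $H^{3/2+m}(I)$.

**(a) Well-posedness.** There is a unique maximal solution with $\zeta(0)=\zeta_0$, defined on $[0,T^*)$ with $T^*>0$. It lies in $C^1([0,T^*);H^{1/2}(I))$. For each $T<T^*$, the solution map is defined and Lipschitz from an $X^m$-neighbourhood of $\zeta_0$ to $C([0,T];X^m)$.

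**(b) Smoothing.** We have $\zeta\in C^1((0,T^*);X^m)$, and $\zeta\in C^k((0,T^*);X^m)$ if $V\in C^{k+1}$. For $t>0$, $\zeta(t)\in C^\infty(I)$, and $(u,P)$ is smooth up to the free surface and the vertical walls, away from the contact points.

Let $\omega\in(0,\pi)$ be the fluid angle at a contact point at time $t>0$, and let $r$ be the distance to that point. If $0<\alpha<\min\{1,\pi/\omega-1\}$, then near the point, for all $k\ge1$,
$$|u-\partial_t\zeta(\pm1,t)e_2|\le Cr^\alpha,\qquad |\nabla^ku|+|\nabla^{k-1}P|\le C_kr^{\alpha-k},\tag{1.3}$$
and $|\partial_x^{k+1}\zeta|\le C_kr^{\alpha-k}$ on $\Sigma$. The constants may depend on $t$. In particular, (1.2) holds pointwise on $\bar I$, and $\zeta(t)\in H^s(I)$ for some $s>3/2$.

**(c) Continuation.** For $s>3/2$ let
$$\Lambda_s(\zeta)=\|\zeta\|_{H^s}+\frac1{\min\zeta}+\sum_\pm\frac1{L-\zeta(\pm1)}.$$
The lifespan is bounded below on each set $\{\Lambda_s\le C\}$. If $T^*<\infty$, then $\Lambda_s(\zeta(t))\to\infty$ as $t\uparrow T^*$, for every $s>3/2$.

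**Theorem 2.** Suppose that $V(0)=0$ and $V'>0$.

**(a)** Let $\zeta_e$ be an equilibrium. If $\int\zeta_0=\int\zeta_e$ and $\|\zeta_0-\zeta_e\|_{X^m}$ is small, then $T^*=\infty$ and, for some $C,c>0$,
$$\|\zeta(t)-\zeta_e\|_{X^m}\le Ce^{-ct}\|\zeta_0-\zeta_e\|_{X^m}.$$

**(b)** Suppose that a solution, of any size, satisfies $\liminf_{t\uparrow T^*}\Lambda_s(\zeta(t))<\infty$ for some $s>3/2$. Then it is global and converges exponentially in $C^1(\bar I)$ to an equilibrium.

Theorem 3 in Section 8 removes the assumptions that the surface is a graph and that the walls are vertical.

**Comparison with [ZT].** Since $W^{5/2}_\delta\subset H^s$ for some $s>3/2$ (see [GT1, §2.1]), the solutions of [ZT] are solutions in our sense for small $m$, and so coincide with ours. By (1.3), near the contact points $(u,P)\in W^2_\delta\times W^1_\delta$ for all $\delta>\max\{0,2-\pi/\omega\}$. This is the range in [ZT, GT1], with the current angle in place of the equilibrium angle.

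The bounds of [ZT] on time derivatives down to $t=0$ cannot hold for general data. Consider capillary rise from a flat surface, with $\zeta_0$ constant and $V(\gamma)\ne0$. Theorem 1 applies, and $u(0)=0$. As $t\downarrow0$ we have $\partial_t\zeta\to0$ in $H^{1/2}$, while $\partial_t\zeta(\pm1,t)\to V(\gamma)$. Hence $\|\partial_t\zeta(t)\|_{H^{1/2+\varepsilon}}\to\infty$ for every $\varepsilon>0$, and the exponent $1/2$ in Theorem 1(a) is optimal.

### 1.4. Method

The contact law prescribes at $\pm1$ a velocity that the Stokes flow already determines. In any space where $u\cdot N$ has endpoint values, this constrains the data. We place $u\cdot N$ in a space that, like $H^{1/2}$, has no endpoint values. The contact heights then become independent unknowns, and the contact law is a finite-rank perturbation. The extra regularity needed for the nonlinearity is measured only along the flow of $(1-x^2)\partial_x$, which fixes the corners.

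Several ingredients come from earlier work:

- Logarithmic coordinates at corners go back to Kondrat'ev.
- The test fields in Lemma 3.2 follow the idea of the $H^{3/2}$ dissipation estimate in [GT1], which also contains the energy identity used in Section 7.
- We use Lunardi's parabolic theory [Lu], as [MP] does without contact points.
- Smoothing uses the parameter trick of [An, EPS].

## 2. Function spaces

Write $\mathsf H=H^{1/2}(I)$ and $\hat f=f\circ\tanh$. If $f=f_0+p\in Z^0$, with $f_0\in\mathring Z^0$ and $p$ affine, set $f(\pm1)=p(\pm1)$. These are bounded functionals on $Z^0$, and they are the true endpoint values when $f\in C(\bar I)$. The space $C^\infty(\bar I)$ is dense in $Z^0$ and in $Z^m$. Put
$$\mathsf A=Z^0\cap C(\bar I),\qquad B=\{\zeta:\zeta'\in\mathsf A\}.$$

The formula $\varphi_h(\tanh y)=\tanh(y+h)$ defines a group of smooth diffeomorphisms of $\bar I$. Let $U_hf=f\circ\varphi_h$. The generator of $U_h$ is $\mathsf D=(1-x^2)\partial_x$.

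If $U_h$ is a strongly continuous group on a Banach space $E$, define $E^{[m]}$ by the norm
$$\|f\|_{E^{[m]}}^2=\|f\|_E^2+\int_{-1}^1\|U_hf-f\|_E^2\,\frac{dh}{|h|^{1+2m}}.$$
The group is strongly continuous on $E^{[m]}$, by dominated convergence. Finally set
$$Y^0=\mathsf H\times\mathbb R^2,\qquad Y^m=\mathsf H^{[m]}\times\mathbb R^2,\qquad \iota\eta=(\eta,\eta(-1),\eta(1)).$$
We let $U_h$ act trivially on $\mathbb R^2$, so that it commutes with $\iota$.

**Lemma 2.1.**

1. $\mathring Z^0=H^{1/2}_{00}(I)$, and $H^{1/2+m}(I)\subset Z^m\subset\mathsf A$.
2. $(Z^0)^{[m]}=\mathsf A^{[m]}=Z^m$ and $(X^0)^{[m]}=B^{[m]}=X^m$.
3. $\mathsf A$ and $Z^m$ are Banach algebras. Multiplication is bounded $Z^m\times Z^0\to Z^0$ and multiplies endpoint values. Composition with a smooth function is a smooth map on $\mathsf A$ and preserves $Z^m$.
4. The map $\theta\mapsto(\theta',\theta(1))$ is an isomorphism $Z^0\to\mathsf H^*\times\mathbb R$, and
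$$\langle\theta',f\rangle=-\int_I\theta f'+[\theta f]_{-1}^1\qquad(f\in H^1(I)).\tag{2.1}$$
5. $\iota H^1(I)$ is dense in $Y^0$, and $\iota:X^m\to Y^m$ is compact.

*Proof.* (1) The substitution $x=\tanh y$ gives $\int_I|f|^2(1-x^2)^{-1}=\int_{\mathbb R}|\hat f|^2$ and
$$\iint\frac{|f(x)-f(\tilde x)|^2}{|x-\tilde x|^{2+2m}}=\iint\frac{|\hat f(y)-\hat f(\tilde y)|^2}{|\sinh(y-\tilde y)|^{2+2m}}(\cosh y\cosh\tilde y)^{2m}.$$
Taking $m=0$ identifies $\mathring Z^0$. If $m>0$ and $f\in H^{1/2+m}(I)$ vanishes at $\pm1$, then $\hat f\in L^2$ by Hölder continuity, and the identity gives $f\in\mathring Z^m$. The last inclusion follows from $H^{1/2+m}(\mathbb R)\subset C_0(\mathbb R)$.

(2) On $\mathring Z^0$ the group translates $\hat f$, so $(\mathring Z^0)^{[m]}=\mathring Z^m$ by Plancherel's theorem. The Besov embedding $H^{1/2+m}(\mathbb R)\subset B^m_{\infty,2}(\mathbb R)$ gives
$$\int_{-1}^1\|U_hf-f\|_\infty^2\,|h|^{-1-2m}dh\le C\|f\|_{\mathring Z^m}^2.$$
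For affine $p$, we have $U_hp-p=O(h)$ in $\mathsf A$. For the second statement use $(U_h\zeta)'=\varphi_h'U_h\zeta'$ and $\varphi_h'=1+O(h)$ in $C^\infty(\bar I)$.

(3) The product statements for $Z^m$ follow from the corresponding ones on $\mathbb R$. An equivalent norm on $\mathsf A$ is
$$\|f\|_\infty+\|f\|_{\mathsf H}+\sum_\pm\big\|(1\mp x)^{-1/2}(f-f(\pm1))\big\|_{L^2}.$$
So $\mathsf A$ is an algebra, and smooth functions of one or several arguments map bounded sets to bounded sets. Taylor's formula gives smoothness. Composition is locally Lipschitz and commutes with $U_h$, so it preserves $\mathsf A^{[m]}=Z^m$.

(4) The spaces $\mathring Z^0$ and $\mathsf H^*$ consist of the elements of $H^{1/2}(\mathbb R)$ and $H^{-1/2}(\mathbb R)$, respectively, that are supported in $\bar I$. Hence differentiation maps $\mathring Z^0$ isomorphically onto $\{q\in\mathsf H^*:\langle q,1\rangle=0\}$. Affine functions supply the remaining two dimensions. Formula (2.1) follows by density.

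(5) Density holds because $C_c^\infty(I)$ is dense in $\mathsf H$. Interpolation between $L^2$ and $H^1$ gives $\|U_hf-f\|_{\mathsf H}\le C|h|^{1/2}\|f\|_{H^1}$. Thus $X^m\subset H^{3/2}\Subset H^1\subset\mathsf H^{[m]}$. ∎

## 3. The Stokes problem

Let $\zeta\in B$ be positive. Put $W_\zeta=\{v\in H^1(\Omega_\zeta)^2:v\cdot\nu=0\text{ on }\Sigma_s\}$ and
$$\mathfrak d(u,v)=\frac\mu2\int_{\Omega_\zeta}\mathbb Du:\mathbb Dv+\beta\int_{\Sigma_s}u\cdot v.$$
The domain is Lipschitz, and $\mathfrak d$ is coercive by Korn's inequality. The map $\operatorname{div}:W_\zeta\to L^2$ is onto: $H_0^1$ fields give all functions of mean zero, and some field in $W_\zeta$ has nonzero flux through $\Sigma$. Therefore the form
$$\mathfrak d(u,v)-\int_{\Omega_\zeta}(P\operatorname{div}v+\tilde P\operatorname{div}u)\tag{3.1}$$
defines an isomorphism from $W_\zeta\times L^2$ onto its dual.

Regard traces on $\Sigma$ as functions on $I$. Since $v_1=0$ on the vertical walls, the trace of $v\in W_\zeta$ lies in $\mathring Z^0\times\mathsf H$.

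Let $\mathbf t(p)=(1,p)/\sqrt{1+p^2}$. For smooth $\zeta$,
$$\sigma\partial_x\mathbf t(\zeta')=\big(\partial_x\phi(\zeta')\big)N.\tag{3.2}$$
Accordingly, the *weak solution* of (1.1) is the pair $(u,P)$ for which (3.1) equals
$$\langle\sigma\partial_x\mathbf t(\zeta')-g\zeta N,v\rangle\qquad\text{for all }(v,\tilde P)\in W_\zeta\times L^2.$$
This load is bounded, by Lemma 2.1(3),(4).

### 3.1. Dependence on the surface

Work near a given surface, and fix $b>0$ with $2b<\min\zeta$. Let $\Omega$ be the fluid domain with flat top at height $2b$. Put $R=I\times(b,2b)$ and $\mathcal W=W_{2b}\times L^2(\Omega)$. For $\xi>b$ define a bi-Lipschitz map $\Phi_\xi:\Omega\to\Omega_\xi$ by
$$\Phi_\xi(x)=\Big(x_1,\ b+\frac{(x_2-b)(\xi(x_1)-b)}{b}\Big)\ \text{ on }R,\qquad\Phi_\xi(x)=x\ \text{ elsewhere}.$$

Choose a smooth $\chi$ with $\chi=0$ on $(-\infty,b/2]$ and $\chi=1$ on $[b,\infty)$. Let $\Theta_h(x)=(\varphi_{h\chi(x_2)}(x_1),x_2)$ for $x_2\ge0$, and $\Theta_h(x)=x$ otherwise. This group fixes the wall pointwise. It acts on $\mathcal W$ by composition, and we again write $U_h$ for the action. Directly from the definitions,
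$$\Phi_\xi\circ\Theta_k=\Theta_k\circ\Phi_{U_k\xi}.\tag{3.3}$$

The map $\Theta_h\circ\Phi_\xi$ sends $\Omega$ onto $\Omega_{U_{-h}\xi}$. Use it to pull back the form (3.1) and the weak solution. This gives an isomorphism $\mathcal S(h,\xi):\mathcal W\to\mathcal W^*$ and an element $\mathbf u(h,\xi)=(u,P)\in\mathcal W$ with
$$\mathcal S(h,\xi)\mathbf u(h,\xi)=\big\langle\sigma\partial_x\mathbf t(\xi'/\varphi_h')-g\xi\,(-\xi',\varphi_h'),\ \cdot\ \big\rangle.\tag{3.4}$$

The coefficients of $\mathcal S$ depend smoothly, in $L^\infty$, on $(h,\xi)\in\mathbb R\times C^1(\bar I)$. The load depends smoothly on $(h,\xi)\in\mathbb R\times B$. Hence $\mathbf u$ is smooth from $\mathbb R\times\{\xi\in B:\xi>b\}$ to $\mathcal W$. By (3.3),
$$U_k\mathbf u(h,\xi)=\mathbf u(h+k,U_k\xi).\tag{3.5}$$

Using traces on the top, define
$$K(h,\xi)=u_2-u_1\xi'/\varphi_h',\qquad K(\zeta)=K(0,\zeta)=u\cdot N.$$
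Then $K(h,U_h\zeta)=U_hK(\zeta)$.

**Lemma 3.1.** On $\mathbb R\times\{\xi\in X^m:\xi>b\}$, the map $\mathbf u$ is smooth into $\mathcal W^{[m]}$, the trace $u_1$ is smooth into $\mathring Z^m$, and $K$ is smooth into $\mathsf H^{[m]}$.

*Proof.* Let $G=D^j\mathbf u$, $j\ge0$. For a direction $d=(h',\eta)$ put $U_kd=(h',U_k\eta)$. Differentiating (3.5) gives
$$U_k\big(G(h,\xi)[d_1,\dots,d_j]\big)=G(h+k,U_k\xi)[U_kd_1,\dots,U_kd_j].$$
The map $G$ is locally bounded and locally Lipschitz on $\mathbb R\times B$. So, locally uniformly in $(h,\xi)$ and for small $k$,
$$\|(U_k-1)G(h,\xi)[d_1,\dots,d_j]\|_{\mathcal W}\le C\big(|k|+\|U_k\xi-\xi\|_B\big)\prod_i\|d_i\|+C\sum_i\|U_kd_i-d_i\|\prod_{l\ne i}\|d_l\|,$$
where the directions are measured in $\mathbb R\times B$.

Since $B^{[m]}=X^m$, every derivative is locally bounded as a multilinear map $(\mathbb R\times X^m)^j\to\mathcal W^{[m]}$. Taylor's formula gives smoothness in these spaces. Taking traces gives $(u_1,u_2)\in\mathring Z^m\times\mathsf H^{[m]}$. Finally, $Z^m$ is an algebra contained in $\mathsf H^{[m]}$. ∎

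Thus (1.1)–(1.2) is equivalent to
$$\frac d{dt}\iota\zeta=F(\zeta):=\big(K(\zeta),V(z_-),V(z_+)\big),\tag{3.6}$$
where $F$ is $C^2$ from the open set of admissible elements of $X^m$ to $Y^m$. Every solution has $\iota\zeta\in C^1([0,T);Y^m)$.

### 3.2. The mobility

Let $\zeta\in X^m$ be positive. By Lemma 2.1(3), $v\mapsto v\cdot N$ is bounded from $W_\zeta$ to $\mathsf H$. For $q\in\mathsf H^*$, let $u^q$ be the Stokes velocity with load $v\mapsto\langle q,v\cdot N\rangle$, and put $M_\zeta q=u^q\cdot N$.

The operator $M_\zeta:\mathsf H^*\to\mathsf H$ depends continuously on $\zeta\in X^m$. It is symmetric and nonnegative, because $\langle\tilde q,M_\zeta q\rangle=\mathfrak d(u^{\tilde q},u^q)$. A constant load is balanced by a constant pressure, so $M_\zeta1=0$. By (3.2) and density,
$$K(\zeta)=M_\zeta\big(\partial_x\phi(\zeta')-g\zeta\big),\qquad\int_IK(\zeta)=0.\tag{3.7}$$

**Lemma 3.2.** $\|q\|_{\mathsf H^*}^2\le C\big(\langle q,M_\zeta q\rangle+\langle q,1\rangle^2\big)$.

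*Proof.* Let $f\in\mathsf H$ have mean zero. Extend it to $\tilde f\in H^1(\Omega_\zeta)$ supported in $\{x_2>b\}$. Then $\tilde fe_2\in W_\zeta$, and its divergence has mean zero. Subtract an $H_0^1$ field with the same divergence. This gives a solenoidal $v\in W_\zeta$ with $v\cdot N=f$ and $\|v\|_{H^1}\le C\|f\|_{\mathsf H}$. Hence
$$|\langle q,f\rangle|=|\mathfrak d(u^q,v)|\le C\langle q,M_\zeta q\rangle^{1/2}\|f\|_{\mathsf H}.$$
A general $f$ is such a function plus a constant. ∎

## 4. The linearization at an arbitrary surface

In this section all spaces are complexified.

**Proposition 4.1.** Let $\zeta\in X^m$ be admissible and $A=DF(\zeta)$. There are $\lambda_0,C>0$ such that, for $\operatorname{Re}\lambda\ge\lambda_0$, the map $\lambda\iota-A:X^m\to Y^m$ is bijective and
$$|\lambda|\,\|\iota\eta\|_{Y^m}+\|\eta\|_{X^m}\le C\|\lambda\iota\eta-A\eta\|_{Y^m}.\tag{4.1}$$

*Proof.* Put $a=\sigma(1+\zeta'^2)^{-3/2}$ and $\theta=a\eta'$. Both $a$ and $1/a$ lie in $Z^m$, so $\|\theta\|_{Z^0}\simeq\|\eta'\|_{Z^0}$.

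**Step 1: the principal part.** Let $\tilde Mq=M_\zeta q+\langle q,1\rangle1$. By Lemma 3.2, $\tilde M:\mathsf H^*\to\mathsf H$ is a symmetric coercive isomorphism. Give $Y^0$ the equivalent inner product
$$\big((f,c),(\tilde f,\tilde c)\big)=\langle\tilde M^{-1}f,\overline{\tilde f}\rangle+c\cdot\overline{\tilde c}.$$
Define $\mathcal L:X^0\to Y^0$ by
$$\mathcal L\eta=(-\tilde M\theta',-\theta(-1),\theta(1)).$$
Lemma 2.1(4) gives
$$\|\mathcal L\eta\|_{Y^0}\simeq\|\eta'\|_{Z^0},\qquad(\mathcal L\eta,\iota f)=\int_Ia\eta'\bar f'\quad(f\in H^1(I)).\tag{4.2}$$

**Step 2: the remainder.** We claim that $A$ extends to $X^0$ and that
$$A=-\mathcal L-\mathcal T+\mathcal R,\qquad\mathcal T\eta=(u_1\eta',0,0),\qquad\mathcal R:X^0\to Y^0\text{ compact}.\tag{4.3}$$

The last two components of $A$ are bounded functionals on $X^0$, so they can be absorbed in $\mathcal R$. The first component is
$$DK(\zeta)\eta=\dot u[\eta]\cdot N-u_1\eta',$$
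where $\dot u[\eta]$ is the velocity component of $D_\xi\mathbf u(0,\zeta)\eta$. Differentiating (3.4) gives
$$\mathcal S\,D_\xi\mathbf u\,\eta=\langle(\theta N)'-g\eta N+g\zeta\eta'e_1,\cdot\rangle-(D_\xi\mathcal S\,\eta)\mathbf u.$$
The load $v\mapsto\langle\theta',v\cdot N\rangle$ contributes $M_\zeta\theta'$ to $DK(\zeta)\eta$. This differs from $\tilde M\theta'$ by an operator of rank one. It remains to show that the three other contributions are compact from $X^0$ to $\mathcal W^*$.

*Gravity.* These terms are bounded by $C\|\eta\|_{H^1}$, and $X^0\Subset H^1$.

*The commutator with $N$.* The functional
$$v\mapsto\langle(\theta N)',v\rangle-\langle\theta',v\cdot N\rangle=\langle\theta',\zeta'v_1\rangle-\langle(\theta\zeta')',v_1\rangle$$
is bilinear in $(\zeta',\theta)$, with norm at most $C\|\zeta'\|_{Z^m}\|\theta\|_{Z^0}$. For smooth $\zeta'$ it equals $-\int\theta\zeta''v_1$, which is compact in $\theta\in Z^0$. Approximating $\zeta'$ in $Z^m$ gives compactness in general.

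*The variation of the domain.* Let $n(x_1)$ be the $L^2(b,2b)$ norm of $(\nabla u,P)(x_1,\cdot)$. The formula for $\Phi_\xi$ gives
$$\|(D_\xi\mathcal S\,\eta)\mathbf u\|_{\mathcal W^*}\le C\|\eta\|_\infty+C\|\eta'n\|_{L^2(I)}.$$
On $R$, the map $\Theta_h$ acts by $\varphi_h$ on $x_1$ alone. Hence
$$\|U_hn-n\|_{L^2}\le C\|U_h\mathbf u-\mathbf u\|_{\mathcal W}+C|h|\,\|\mathbf u\|_{\mathcal W},$$
and Lemma 3.1 gives $n\in L^2(I)^{[m]}$. Since $dx=\operatorname{sech}^2y\,dy$ and $\cosh(y+h)/\cosh y=1+O(h)$, it follows that
$$w:=\hat n\operatorname{sech}y\in H^m(\mathbb R)\subset L^{2/(1-2m)}(\mathbb R).$$
For $f\in\mathring Z^0$,
$$\|fn\|_{L^2(I)}=\|\hat fw\|_{L^2(\mathbb R)}\le\|\hat f\|_{L^{1/m}}\|w\|_{L^{2/(1-2m)}}\le C\|f\|_{Z^0}\|w\|_{L^{2/(1-2m)}}.$$
Approximate $w$ by test functions and apply Rellich's theorem. This shows that $f\mapsto fn$ is compact on $\mathring Z^0$, hence on $Z^0$. So (4.3) holds.

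**Step 3: the estimate in $Y^0$.** For $0\le\tau\le1$ let
$$A_\tau=\tau A-(1-\tau)\mathcal L=-\mathcal L-\tau\mathcal T+\tau\mathcal R.$$
The transport term $\mathcal T$ has the same order as $\mathcal L$ and need not be small. With $c=u_1/a\in\mathring Z^m$,
$$(\mathcal T\eta,\mathcal L\eta)=-\langle\bar\theta',c\theta\rangle.$$
This is bounded by $C\|c\|_{Z^m}\|\theta\|_{Z^0}^2$. For real $c\in C_c^\infty(I)$ its real part is $\frac12\int c'|\theta|^2$. By density, for every $\varepsilon>0$,
$$|\operatorname{Re}(\mathcal T\eta,\mathcal L\eta)|\le\varepsilon\|\eta'\|_{Z^0}^2+C_\varepsilon\|\eta'\|_{L^2}^2.$$

Let $f=\lambda\iota\eta-A_\tau\eta$. Take the inner product with $\mathcal L\eta$ and use (4.2):
$$\operatorname{Re}\lambda\int a|\eta'|^2+\|\mathcal L\eta\|^2\le(\|f\|+\|\mathcal R\eta\|)\|\mathcal L\eta\|+|\operatorname{Re}(\mathcal T\eta,\mathcal L\eta)|.$$
For large $\operatorname{Re}\lambda$ this gives $\|\eta'\|_{Z^0}\le C(\|f\|+\|\mathcal R\eta\|)$. The equation then gives the same bound for $|\lambda|\|\iota\eta\|$.

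Since $\mathcal R$ is compact, $X^0$ is reflexive and $\iota$ is injective, we have $\|\mathcal R\eta\|\le\varepsilon\|\eta\|_{X^0}+C_\varepsilon\|\iota\eta\|$. So for large $\operatorname{Re}\lambda$,
$$|\lambda|\|\iota\eta\|_{Y^0}+\|\eta\|_{X^0}\le C\|\lambda\iota\eta-A_\tau\eta\|_{Y^0}.\tag{4.4}$$

**Step 4: the estimate in $Y^m$.** For $|h|\le1$ put
$$\Gamma(h)=|h|+\|U_h\zeta-\zeta\|_B+\|U_hu_1-u_1\|_{\mathsf A}.$$
By Lemmas 2.1(2) and 3.1, $\int_{-1}^1\Gamma^2|h|^{-1-2m}dh<\infty$.

Let $\eta\in X^m$ and $e_h=U_h\dot u[\eta]-\dot u[U_h\eta]$. By (3.5), $e_h$ is the velocity component of
$$\big(D_\xi\mathbf u(h,U_h\zeta)-D_\xi\mathbf u(0,\zeta)\big)U_h\eta.$$
Hence $\|e_h\|_{H^1}\le C\Gamma(h)\|\eta\|_B$. Moreover,
$$[U_h,DK(\zeta)]\eta=e_h\cdot N-(U_h\zeta'-\zeta')\,U_h\dot u_1[\eta]-(U_hu_1-\varphi_h'u_1)\,U_h\eta'.$$
Estimate the last two terms in the algebra $\mathsf A\subset\mathsf H$. Lemma 3.1, with $m/2$ in place of $m$, gives $\|\dot u_1[\eta]\|_{\mathsf A}\le C\|\eta\|_{X^{m/2}}$. The last two components of $[U_h,A]\eta$ are $O(|h|\,\|\eta\|_{X^0})$. Therefore
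$$\|[U_h,A]\eta\|_{Y^0}\le C\Gamma(h)\|\eta\|_{X^{m/2}}.\tag{4.5}$$

With $f=\lambda\iota\eta-A\eta$, apply (4.4) to the identity
$$(\lambda\iota-A)(U_h\eta-\eta)=U_hf-f+[U_h,A]\eta.\tag{4.6}$$
Square and integrate against $|h|^{-1-2m}dh$ to get
$$|\lambda|\|\iota\eta\|_{Y^m}+\|\eta\|_{X^m}\le C\|f\|_{Y^m}+C\|\eta\|_{X^{m/2}}.$$
Now $\|\eta\|_{X^{m/2}}\le\varepsilon\|\eta\|_{X^m}+C_\varepsilon\|\eta\|_{X^0}$, and (4.4) bounds $\|\eta\|_{X^0}$. This proves (4.1).

**Step 5: surjectivity.** First take a constant admissible surface $\zeta_*$, with its operator $\mathcal L$. Let $f\in Y^0$ and $\operatorname{Re}\lambda>0$. The Lax–Milgram theorem gives $\eta\in H^1(I)$ with
$$\lambda(\iota\eta,\iota\psi)+\int a\eta'\bar\psi'=(f,\iota\psi)\qquad(\psi\in H^1(I)).$$
Taking $\psi\in C_c^\infty(I)$ shows that $(a\eta')'$ agrees on $I$ with an element of $\mathsf H^*$. By Lemma 2.1(4), $\eta\in X^0$. By (4.2) and Lemma 2.1(5), $(\lambda\iota+\mathcal L)\eta=f$.

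A change of variables shows that $U_hM_{\zeta_*}\theta'$ is the trace of the vertical velocity of
$$\mathcal S(h,\zeta_*)^{-1}\langle(U_h\theta)'e_2,\cdot\rangle.$$
The operator $\mathcal S(h,\zeta_*)$ is smooth in $h$, the coefficient $a$ is smooth, and $U_h$ preserves endpoint values. Consequently
$$\|[U_h,\mathcal L]\eta\|_{Y^0}\le C|h|\,\|\eta\|_{X^0}.\tag{4.7}$$
Apply (4.4) and (4.6) to $A_0=-\mathcal L$. They show that $\eta\in X^m$ whenever $f\in Y^m$. So $\lambda\iota+\mathcal L:X^m\to Y^m$ is onto for large $\operatorname{Re}\lambda$.

Join $-\mathcal L$ to $DF(\zeta_*)$ by the operators $A_\tau$ at $\zeta_*$. Then join $DF(\zeta_*)$ to $DF(\zeta)$ along the segment from $\zeta_*$ to $\zeta$. This is a norm-continuous path of operators $X^m\to Y^m$. Each of them satisfies (4.1), by Step 4 and (4.7). Estimate (4.1) is stable under small perturbations, so its constants can be chosen uniformly along the compact path. The method of continuity finishes the proof. ∎

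From now on we identify $X^m$ with $\iota X^m\subset Y^m$. A resolvent bound of the form (4.1) on a half-plane implies sectoriality, so $DF(\zeta)$ is sectorial with domain $X^m$. A sectorial operator on a reflexive space is densely defined. Hence **$X^m$ is dense in $Y^m$**, which is why no compatibility condition appears below.

## 5. Existence, uniqueness and smoothing

### 5.1. Quoted results

Let $X\subset Y$ be densely embedded Banach spaces, let $O\subset X$ be open, and let $F\in C^2(O;Y)$. Suppose that every $DF(\zeta)$ is sectorial in $Y$ with domain $X$.

Let $\mathbb H_\delta(E)$ be the space of $f\in C([0,\delta];E)$ with
$$\sup_t\|f(t)\|+\sup_{0<s<t\le\delta}\frac{s^{1/2}\|f(t)-f(s)\|}{(t-s)^{1/2}}<\infty,$$
and let $\mathbb E_\delta=\{\xi\in\mathbb H_\delta(X):\partial_t\xi\in\mathbb H_\delta(Y)\}$. We use three results from [Lu].

* **(L1)** [§4.3] For $A=DF(\zeta)$, the map $\xi\mapsto(\partial_t\xi-A\xi,\xi(0))$ is an isomorphism $\mathbb E_\delta\to\mathbb H_\delta(Y)\times X$. Its inverse is bounded uniformly for $\delta\le1$.
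* **(L2)** [Theorem 8.1.1 and its corollary] Each $\bar\zeta\in O$ has a neighbourhood and a time $\delta>0$ such that $\partial_t\zeta=F(\zeta)$ has a solution in $\mathbb E_\delta$ for all data in that neighbourhood. The solution depends Lipschitz continuously on the data in $C([0,\delta];X)$.
* **(L3)** [Theorem 9.1.2] Suppose that $F(\zeta_e)=0$ and that $DF(\zeta_e)$ has negative spectral bound. Then solutions starting near $\zeta_e$ are global, and $\|\zeta(t)-\zeta_e\|_X\le Ce^{-ct}\|\zeta_0-\zeta_e\|_X$.

In [Lu] the initial velocity is required to lie in the closure of $X$ in $Y$. This is automatic when $X$ is dense.

### 5.2. Proof of Theorem 1(a)

Take $X=X^m$ and $Y=Y^m$. Local existence follows from Proposition 4.1 and (L2).

For uniqueness, suppose that two solutions agree at $t_0$, and let $A=DF(\zeta(t_0))$. Their difference $\eta$ satisfies
$$\|\partial_t\eta-A\eta\|_Y\le\varepsilon(\delta)\|\eta\|_X\quad\text{on }[t_0,t_0+\delta],$$
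where $\varepsilon(\delta)\to0$ as $\delta\to0$. Since $Y$ is a Hilbert space, (4.1) and Plancherel's theorem in time give
$$\|\eta\|_{L^2(t_0,t_0+\delta;X)}\le C\|\partial_t\eta-A\eta\|_{L^2(t_0,t_0+\delta;Y)},$$
with $C$ independent of $\delta\le1$. Thus $\eta=0$ for small $\delta$, and uniqueness follows. The same proof applies if a given function of time is added to $F$.

The maximal solution is obtained by gluing. Lipschitz dependence on $[0,T]$ follows from (L2) by covering the compact orbit $\zeta([0,T])$. ∎

### 5.3. Regularity in time and along the surface

Fix $t_1\in(0,T^*)$ and put $t_0=t_1-\delta/2$. By (L2), $\zeta$ is $C^{1/2}$ into $X$ near $t_1$. Hence $DF(\zeta(t_0+\cdot))-DF(\zeta(t_1))$ has norm $O(\delta^{1/2})$ as an operator $\mathbb E_\delta\to\mathbb H_\delta(Y)$. By (L1), for small $\delta$ the linearization along $\zeta(t_0+\cdot)$ is an isomorphism $\mathbb E_\delta\to\mathbb H_\delta(Y)\times X$. This remains true with $V$ replaced by $0$, because Proposition 4.1 holds for every $V$.

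Smooth maps between Banach spaces induce smooth maps on $\mathbb H_\delta$-curves. A function in $C^{k+1}(\mathbb R)$ induces a $C^k$ map on $\mathbb H_\delta(\mathbb R)$. We may therefore apply the implicit function theorem to the following two problems, both with $\xi(0)=\zeta(t_0)$.

The first problem is $\partial_t\xi=cF(\xi)$, with $c$ near $1$. If $V\in C^{k+1}$, it has a $C^k$ branch of solutions. By uniqueness they equal $\zeta(t_0+ct)$. Evaluating at $t=\delta/2$ shows that $\zeta$ is $C^k$ into $X^m$ near $t_1$.

The second problem is
$$\partial_t\xi=K(ht,\xi)+h\mathsf D\xi,\qquad \frac d{dt}\xi(\pm1,t)=\partial_t\zeta(\pm1,t_0+t),$$
with $h$ near $0$. Here the contact velocities are given functions, and $\mathsf D:X^m\to\mathsf H^{[m]}$ is bounded. By Lemma 3.1 there is a smooth branch $h\mapsto\xi_h\in\mathbb E_\delta$.

The curve $U_{-ht}\xi_h(t)$ solves the same problem with $h=0$, so it equals $\zeta(t_0+t)$ by uniqueness. Thus $h\mapsto U_{ht}\zeta(t_0+t)$ is smooth into $C([0,\delta];X^m)$. The endpoint values of $U_h\zeta'=(U_h\zeta)'/\varphi_h'$ do not depend on $h$. Differentiating in $h$ therefore gives
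$$\mathsf D^k\zeta'\in C((0,T^*);\mathring Z^m)\qquad(k\ge1).\tag{5.1}$$
In particular, for $t>0$ we have $\zeta(t)\in C^\infty(I)$ and
$$(1-x^2)^k\partial_x^{k+1}\zeta\to0\quad\text{as }x\to\pm1\qquad(k\ge1).\tag{5.2}$$

### 5.4. Proof of Theorem 1(c)

Let $0<m'<m$. By (5.1) with $k=1$, a solution in $X^{m'}$ is continuous into $X^m$ for $t>0$. Hence $T^*$ does not change when $m$ is decreased.

For $m'<s-3/2$, the set $\{\Lambda_s\le C\}$ is a compact set of admissible elements of $X^{m'}$. By (L2), the lifespan is bounded below on it. A solution with $T^*<\infty$ therefore cannot lie in this set at times close to $T^*$. ∎

## 6. Behaviour at the contact points

We complete the proof of Theorem 1(b). Fix $t>0$, so that $\partial_t\zeta\in C^1(\bar I)$ and (5.2) holds. We use the standard local $H^k$ estimates for weak solutions of the Stokes system near smooth boundary pieces with traction or Navier conditions [ADN, SS]. They give the asserted smoothness away from the contact points.

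Consider the right contact point $x_*$; the left one is symmetric. Use polar coordinates $(r,\vartheta)$ at $x_*$, with $\vartheta$ measured from the bisector of the fluid angle. Put $v=\partial_t\zeta(1,t)$ and $w=u-ve_2$.

**Step 1: scale-invariant bounds.** Rescale $\Omega_\zeta\cap\{\rho/4<r<4\rho\}$ to unit size. By (5.2), as $\rho\to0$ these regions converge smoothly to an annular sector, and the rescaled traction data are bounded in every $C^k$.

Let $c_\rho$ be the mean of $u_2$ over the region. The rescalings of $u-c_\rho e_2$ and $\rho P$ are bounded in $H^1$ and $L^2$, by Poincaré's inequality. The inhomogeneous term $\beta\rho c_\rho$ in the Navier condition is bounded by $C\|u\|_{L^2}$. The local estimates give
$$r^k|\nabla^ku|\le C_k\qquad(k\ge1).\tag{6.1}$$
So the oscillation of $u$ on each arc $\{r=\rho\}$ is bounded. Since $u_1=0$ on the wall, $u_1$ is bounded. Since $u_2=\partial_t\zeta+u_1\zeta'$ on $\Sigma$, so is $u_2$. Thus $w$ is bounded near $x_*$.

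**Step 2: stream function and vorticity.** Near $x_*$ write $w=(-\partial_2\psi,\partial_1\psi)$ with $\psi(x_*)=0$. Then $\psi=0$ on the wall, and
$$\frac d{dx}\psi(x,\zeta(x))=\partial_t\zeta-v.$$
So the boundary values of $\psi$ on $\Sigma$ are $O(r^2)$ and have bounded second derivative in $x$.

The vorticity $\varpi=\Delta\psi$ is harmonic, and $\varpi=O(1/r)$ by (6.1). On the wall, the Navier condition reads $\varpi=-\beta u_2/\mu$. On $\Sigma$ the tangential stress vanishes, so $\varpi=2\nu\cdot\partial_{\mathbf t}u$. Differentiating $u\cdot N=\partial_t\zeta$ along $\Sigma$ gives
$$\varpi=\frac{2(\partial_t\zeta'+u_1\zeta'')}{1+\zeta'^2}.$$
By (5.2), on both sides of $\Omega^\rho=\Omega_\zeta\cap\{r<\rho\}$,
$$|\varpi|\le C+\varepsilon(\rho)\frac{|w|}r,\qquad\varepsilon(\rho)\to0\ \text{ as }\rho\to0.\tag{6.2}$$

**Step 3: barriers.** Choose $\kappa$ with $1+\alpha<\kappa<\pi/\omega$, and put $G_j=r^j\cos\kappa\vartheta$. For small $\rho$, in $\Omega^\rho$,
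$$G_j\simeq r^j,\qquad-\Delta G_j=(\kappa^2-j^2)r^{-2}G_j.$$
For $\delta>0$ let
$$n_\delta=\sup_{\Omega^\rho}\frac{|w|}{r^\alpha+\delta}<\infty,\qquad Q=C_\rho+\varepsilon(\rho)n_\delta.$$
Here $C_\rho$ is large and independent of $\delta$. Constants written $C$ are independent of both $\rho$ and $\delta$.

By (6.2), $|\varpi|\le Q(r^{\alpha-1}+\delta/r)$ on $\partial\Omega^\rho\setminus\{x_*\}$. Compare $\pm\varpi$ with the superharmonic function
$$CQ(G_{\alpha-1}+\delta G_{-1})+\varepsilon'G_{-\kappa}.$$
The last term dominates $\varpi$ near $x_*$, because $\kappa>1$. Applying the maximum principle and letting $\varepsilon'\to0$ gives
$$|\varpi|\le CQ(r^{\alpha-1}+\delta/r)\quad\text{in }\Omega^\rho.$$

Next compare $\pm\psi$ with $CQ(G_{\alpha+1}+\delta G_1)$. This is possible because $\kappa>1+\alpha$, and it gives
$$|\psi|\le CQ(r^{\alpha+1}+\delta r).$$

The gradient estimate for the Dirichlet problem on the rescaled regions of Step 1 now gives $|w|\le CQ(r^\alpha+\delta)$ for $r<\rho/4$. For $r\ge\rho/4$ the same bound holds by the choice of $C_\rho$. Hence
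$$n_\delta\le CC_\rho+C\varepsilon(\rho)n_\delta.$$
Fix $\rho$ with $C\varepsilon(\rho)\le1/2$ and let $\delta\to0$. We obtain $|w|\le Cr^\alpha$.

**Step 4: derivatives.** The last bound holds for every $\alpha$ in the stated open range. Interpolating it with (6.1) on the rescaled regions gives $|\nabla^ku|\le C_kr^{\alpha-k}$ in the same range. The equation $\nabla P=\mu\Delta u$ gives the bounds for the derivatives of $P$, and one integration gives the bound for $P$.

The normal stress condition then gives $|\zeta''|\le Cr^{\alpha-1}$. Interpolation with (5.2) gives the higher derivatives of $\zeta$. In particular $\zeta\in W^{2,p}(I)\subset H^{5/2-1/p}(I)$ for some $p\in(1,2)$. ∎

## 7. Proof of Theorem 2

**(a)** By (3.7), $\int\zeta$ is conserved. Restrict (3.6) to perturbations of $\zeta_e$ with mean zero. On this subspace $A=DF(\zeta_e)$ is sectorial, and it has compact resolvent by Lemma 2.1(5). By (L3), it suffices to show that all eigenvalues are negative.

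We have $M_\zeta1=0$ for every $\zeta$, and $\partial_x\phi(\zeta_e')-g\zeta_e$ is constant. So (3.7) gives
$$DK(\zeta_e)\eta=M_{\zeta_e}q,\qquad q=\theta'-g\eta,\quad\theta=a\eta'.$$
An eigenfunction satisfies $\lambda\eta=M_{\zeta_e}q$ and $\lambda\eta(\pm1)=\mp V'(0)\theta(\pm1)$. Pair the first equation with $\bar q$ and use (2.1):
$$\lambda\int_I(a|\eta'|^2+g|\eta|^2)=-\langle\bar q,M_{\zeta_e}q\rangle-V'(0)\sum_\pm|\theta(\pm1)|^2.$$
Thus $\lambda$ is real and nonpositive.

If $\lambda=0$, then $\theta(\pm1)=0$, and $q$ is constant by Lemma 3.2. Hence
$$0=\langle\bar q,\eta\rangle=-\int_I(a|\eta'|^2+g|\eta|^2),$$
so $\eta=0$. This proves (a).

**(b)** By Theorem 1(c), $T^*=\infty$. Let
$$\mathcal E(\zeta)=\int_I\Big(\frac g2\zeta^2+\sigma\sqrt{1+\zeta'^2}\Big)-\gamma\big(\zeta(1)+\zeta(-1)\big).$$
For $t>0$, Theorem 1(b), (2.1) and (3.7) give
$$\frac d{dt}\mathcal E(\zeta)=-\mathfrak d(u,u)-\sum_\pm z_\pm V(z_\pm)\le0.$$

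For small $m'>0$, there are times $t_n\to\infty$ such that $\zeta(t_n)$ converges in $X^{m'}$ to an admissible $\zeta_\infty$. Then $\mathcal E(\zeta(t))\downarrow\mathcal E(\zeta_\infty)$. By continuous dependence, $\mathcal E$ is constant along the solution starting from $\zeta_\infty$.

That solution therefore has $u=0$ and $z_\pm=0$. By (3.7) and Lemma 3.2, $\zeta_\infty$ is an equilibrium. Apply (a) in $X^{m'}$, starting from $\zeta(t_n)$ with $n$ large. ∎

## 8. Overhanging surfaces, curved walls and drops

Now let $\mathcal C$ be any Lipschitz domain, possibly a half-plane. Let $\Omega_0\subset\mathcal C$ be a bounded Lipschitz domain. Assume that its boundary inside $\mathcal C$ is an embedded regular arc $\Sigma_0$ of class $H^{3/2+m}$. Assume that the two endpoints are distinct, and that near them $\partial\mathcal C$ is smooth and transversal to $\Sigma_0$.

The problem is (1.1), with $g\zeta$ replaced by $gx_2$ and $(\partial_x\phi(\zeta'))\nu$ replaced by $\sigma$ times the curvature vector. The surface moves with normal velocity $u\cdot\nu$. Each contact point advances along the wall with speed $V(\gamma-\sigma\cos\omega)$.

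Choose a smooth vector field that is transversal to $\Sigma_0$ and tangent to the wall near the endpoints. Flow along it a smooth arc that is $C^1$-close to $\Sigma_0$. This gives a smooth orientation-preserving embedding $\Psi:\bar I\times[0,L]\to\bar{\mathcal C}$ that sends the vertical sides into the wall. In this chart $\Omega_0$ is the region below a graph $\zeta_0\in H^{3/2+m}(I)$ with $0<\zeta_0<L$. "Admissible" now means $0<\zeta<L$.

**Theorem 3.** In this setting Theorem 1(a) holds for the height function $\zeta$ in the chart $\Psi$. Moreover, $\zeta\in C^1((0,T^*);X^m)$, and $\zeta(t)\in C^\infty(I)$ for $t>0$.

*Proof.* We check each place where Sections 3–5 use the geometry.

*The Stokes operator.* Inside the chart, represent velocities by their components $\tilde u=(D\Psi)^{-1}u\circ\Psi$. Let $\Phi_\xi$ and $\Theta_h$ act on these components by composition. Both maps are the identity near $x_2=0$, so they extend trivially outside the chart.

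The space $\mathcal W$ is again fixed, with $\tilde u_1=0$ on the sides. The coefficients of $\mathcal S$ are smooth functions of $\Theta_h\circ\Phi_\xi$ and its gradient. They now also multiply undifferentiated velocities, so we include $\tilde u$ in the function $n$ of Section 4, Step 2.

*The load.* Put $z=\Psi(\varphi_h,\xi)$, $\mathsf J=D\Psi(\varphi_h,\xi)$ and $p^\perp=(-p_2,p_1)$. The load in (3.4) becomes
$$\tilde v\mapsto\big\langle\sigma(z'/|z'|)'-gz_2z'^\perp,\ \mathsf J\tilde v\big\rangle.$$
The map $(h,\xi)\mapsto(z',\mathsf J)$ is smooth from $\mathbb R\times B$ to $\mathsf A^2\times C^1(\bar I)^{2\times2}$. So the load is smooth, and (3.5) holds.

At $h=0$ we have $\mathsf J^Tz'^\perp=(\det\mathsf J)N$. The kinematic condition is therefore $\partial_t\zeta=\tilde u\cdot N$, and Lemma 3.1 is unchanged.

*The mobility.* Define $M_\zeta q=\tilde u^q\cdot N$ using the load $\langle q,\tilde v\cdot N\rangle$. The solenoidal extension in Lemma 3.2 exists when $\int f\det\mathsf J=0$. Every $f$ is such a function plus a constant, so the lemma holds. The identities $M_\zeta1=0$ and (3.7) are not used in Sections 4–5.

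*The linearization.* The variation of $z'$ is $\mathsf Je_2\eta'$ plus $\eta$ times an element of $\mathsf A^2$. Hence the variation of the load is
$$\langle(a\eta'N)',\tilde v\rangle,\qquad a=\frac{\sigma(\det\mathsf J)^2}{|z'|^3}>0,$$
up to terms bounded by $C\|\eta\|_{H^1}$, which are compact. Both $a$ and $1/a$ lie in $Z^m$, and $a$ is smooth when $\zeta$ is constant.

*The contact law.* It expresses $\frac d{dt}\zeta(\pm1)$ as a $C^2$ function of $\zeta(\pm1)$ and $\zeta'(\pm1)$. Its derivative is a bounded functional on $X^0$ whose commutator with $U_h$ is $O(h)$.

With these facts, the proofs of Proposition 4.1 and of Sections 5.2–5.3 apply as written. ∎
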